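\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{1\hskip-3.5pt1}
\newcommand{\csm}{{c_{\mathrm{SM}}}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\qede}{\hfill$\lrcorner$}

\title[Deletion-contraction for Chern classes]{A short proof of
deletion-contraction for Chern classes of graph hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi proved a deletion-contraction relation and an edge-doubling formula for
the Chern-Schwartz-MacPherson classes of graph hypersurfaces, under two algebraic
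conditions on the edge. We give a short proof of both formulas.

The two conditions imply a gradient inequality, and this inequality determines
the Verdier specialization of the pencil obtained by rescaling the variable of
the edge. The relation then comes from an identity of constructible functions.
The argument needs no Segre classes and no formula for transversal intersections.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}
The {\em graph hypersurface\/} $X_\Gamma\subseteq\Pbb^{n-1}$ arises as a locus of
poles in the parametric Feynman integral of a graph $\Gamma$ with $n$ edges. Its
equation is
\[
\Psi_\Gamma=\sum_T\prod_{e\notin T}t_e=0\quad,
\]
with one monomial for each maximal spanning forest $T$. Aluffi and Marcolli
(\cite{feynman}) encoded the Chern-Schwartz-MacPherson (CSM) class of $X_\Gamma$
in a polynomial, which we now describe. See \cite{macpherson}, \cite{kennedy} for
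CSM classes.

For a constructible set $S\subseteq\Pbb^N$, let
\[
\gamma(S)=\sum_i a_i\,t^{i+1}\quad,\quad\text{where}\quad
\csm(\one_S)=\sum_i a_i\,[\Pbb^i]\quad.
\]
This is additive over disjoint unions and is unchanged by linear embeddings.
For a closed subset $Z\subseteq \Pbb^N$, let $C_Z(t)=\gamma(\Pbb^N\sm Z)$. If
$\Gamma$ is not a forest, its {\em polynomial Feynman rule\/} is
$C_\Gamma(t)=C_{X_\Gamma}(t)$.

\subsection{}
Following \cite{aluffi}, call an edge $e$ {\em regular\/} if it is not a bridge
or a loop and the deletion $\Gamma\sm e$ contains a cycle. Write $\Gamma/e$ for
the contraction, and $\Gamma_{\ell e}$ for the graph with $\ell$ parallel edges
in place of $e$. The main result of \cite{aluffi} (Theorems~4.7 and~5.1 there) is
the following. Its two conditions are recalled in \S\ref{conds}.

\begin{theorem}[Aluffi]\label{main}
Let $e$ be a regular edge of $\Gamma$ satisfying conditions~I and~II, over an
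algebraically closed field of characteristic zero. Let
$Z=X_{\Gamma\sm e}\cap X_{\Gamma/e}\subseteq\Pbb^{n-2}$. Then
\begin{align}
C_\Gamma(t)&=C_Z(t)+(t-1)\,C_{\Gamma\sm e}(t)\quad,\label{delcon}\\
C_{\Gamma_{2e}}(t)&=(2t-1)\,C_\Gamma(t)-t(t-1)\,C_{\Gamma\sm e}(t)
+C_{\Gamma/e}(t)\quad.\label{double}
\end{align}
\end{theorem}

\subsection{}
The proof in \cite{aluffi} passes through two blow-ups. It uses the Segre class
formula of \cite{hyper} to establish a theorem on CSM classes of transversal
intersections, and then compares push-forwards along two projections. More
general transversality theorems were later found by Aluffi and Faber (\cite{AF})
and, through characteristic cycles, by Sch\"urmann (\cite{schuermann}). The
combinatorics of condition~I is studied in \cite{KMY}.

The closest precedent for our argument is \S6 of \cite{aluffi}. There Aluffi
applies Verdier's specialization theorem to the pencil
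$t_e\Psi_{\Gamma\sm e}+u\,\Psi_{\Gamma/e}$, and obtains \eqref{delcon} under two
other conditions, I$'$ and~II$'$. The obstacle on that route is the computation
of the specialization function along $\Psi_{\Gamma\sm e}=\Psi_{\Gamma/e}=0$, and
condition~II$'$ consists in assuming the answer.

\subsection{}
We use Aluffi's pencil and carry out this computation. On the hyperplane $t_e=0$
a rescaling gives the answer, with no hypothesis on the edge. Off the hyperplane,
conditions~I and~II give a gradient inequality, and hence a bounded flow which
moves the complement of the special fiber to the complement of a nearby one.

Inequalities of this type are classical in equisingularity theory (Teissier,
\cite{teissier}). Our flow is a variant of Kuo's (\cite{kuo}), whose method
Parusi\'nski applied to families $f+ug$ in \cite{parusinski}. We need it only on
the complement, where the vector field is smooth. The external inputs are the
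general theorems of Verdier, Hardt, and Milnor stated in \S\ref{tools}, and the
formula for the class of a cone. No result of \cite{aluffi} is used.

The inequality is proved in \S\ref{ineq} and the specialization is computed in
\S\ref{speci}. Formulas \eqref{delcon} and \eqref{double} follow in \S\ref{dc}
and \S\ref{mult}.


\section{The two conditions and a gradient inequality}\label{ineq}

\subsection{}\label{conds}
Let $e$ be regular. Write $y=t_e$, and let $x=(x_1,\dots,x_m)$, $m=n-1$, be the
other variables. Sorting spanning forests by whether they contain $e$ gives
\[
\Psi_\Gamma=y\,F(x)+G(x)\quad,\quad F=\Psi_{\Gamma\sm e}\quad,\quad
G=\Psi_{\Gamma/e}\quad,
\]
where $F$ and $G$ are forms of degrees $d-1\ge1$ and $d$. Put $\Phi_u=F+uG$ and
$\partial_i=\partial/\partial x_i$. The first condition is
\begin{equation*}
\tag{Condition I} G\in(\partial_1F,\dots,\partial_mF)\quad.
\end{equation*}

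The second refers to the blow-up of $\Pbb^{n-1}$ at the point $x=0$, and we state
it in coordinates. There is one standard chart for each $x_i$. The last has
coordinates $x_1,\dots,x_{m-1},u$, and the exceptional divisor $D$ is $u=0$. Let
$f$ and $g$ be obtained from $F$ and $G$ by setting $x_m=1$. The proper transform
of $X_\Gamma$ has equation $\phi=f+ug$, and its singularity subscheme has ideal
\[
I=J+(g)\quad,\quad\text{where}\quad
J=(\phi,\partial_1\phi,\dots,\partial_{m-1}\phi)\quad.
\]
With $\cO_q$ the local ring of the chart at $q$ (see Remark~\ref{ambient}), one
requires in every chart:
\begin{equation*}
\tag{Condition II}
\text{for $q\in D$ and $j\gg0$, $u$ is a non-zero-divisor on $\cO_q/I^j$}\quad.
\end{equation*}
This is vacuous at points outside the singularity subscheme, where $I=\cO_q$.

\subsection{}
We may assume that the ground field is $\Cbb$. Indeed, condition~I is a statement
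of linear algebra over $\Qbb$. We will use condition~II for just one $j\ge 1$ at
each point. In this form it says that the supports of the modules $(I^j:u)/I^j$
have empty intersection. These are closed sets defined over $\Qbb$, so the
statement does not depend on the algebraically closed field. Neither do the
polynomials in Theorem~\ref{main}, since they can be computed from resolutions of
singularities over $\overline\Qbb$.

\subsection{}
Let
\[
N_u(x)=\Big(|\Phi_u(x)|^2+\sum_{i=1}^m|\partial_i\Phi_u(x)|^2\Big)^{1/2}\quad.
\]
We say that the pair $(F,G)$, or the edge $e$, {\em satisfies\/} $(*)$ if for each
bounded set $B\subseteq\Cbb^m$ there is a $K>0$ such that
\begin{equation*}
\tag{$*$} |G(x)|\le K\,N_u(x)\quad\text{for $x\in B$ and $|u|\le 1/K$}\quad.
\end{equation*}

\begin{lemma}\label{gradient}
Conditions~I and~II imply $(*)$.
\end{lemma}

\begin{proof}
Work at a point $q\in D$ of the chart above. By condition~I and Euler's identity,
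$g\in(f,\partial_1f,\dots,\partial_{m-1}f)\subseteq J+(u)$. Write $g=a+uh$ with
$a\in J$. Then $uh\in I$, so $uhg^{j-1}\in I^j$. Condition~II gives
$hg^{j-1}\in I^j$ for some $j\ge 1$, and therefore
\[
g^j=ag^{j-1}+uhg^{j-1}\in g^{j-1}J+uI^j\quad.
\]
The coefficients in this relation are bounded near $q$, and the generators of $J$
are bounded by $N_u$. So there is a constant $c\ge1$ such that, at the points near
$q$ where $|g|>N_u$,
\[
|g|^j\le c\,|g|^{j-1}N_u+c\,|u|\,|g|^j\quad.
\]
Taking $|u|\le 1/(2c)$, we see that $|g|\le 2c\,N_u$ on a neighborhood of $q$.

Let $\Sigma\subseteq\Cbb^m$ be the set of points with one coordinate equal to $1$
and all coordinates of modulus $\le1$. As $\Sigma$ is compact, $(*)$ holds on
$\Sigma$ with some constant $K$. Now let $R\ge1$ and $|x|\le R$. Write
$x=\lambda\xi$ with $\xi\in\Sigma$ and $|\lambda|\le R$. Since
$\Phi_u(x)=\lambda^{d-1}\Phi_{\lambda u}(\xi)$ and
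$\partial_i\Phi_u(x)=\lambda^{d-2}\,\partial_i\Phi_{\lambda u}(\xi)$, we get
\[
|G(x)|=|\lambda|^d\,|G(\xi)|\le K\,|\lambda|^d\,N_{\lambda u}(\xi)
\le KR^2\,N_u(x)
\]
for $|u|\le 1/(KR^2)$.
\end{proof}

\begin{lemma}\label{parallel}
If $e$ is regular, then the new edge $e'$ of $\Gamma_{2e}$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Deleting $e'$ gives $\Gamma$, and contracting $e'$ gives $\Gamma/e$ with a loop
$e$ attached. So the relevant pair is $(yF+G,\,yG)$, in the variables $(x,y)$.
With $\Theta=yF+G+u\,yG$ we have $yG=y\,\Theta-y^2\,\partial\Theta/\partial y$,
and $(*)$ follows.
\end{proof}

\begin{remark}\label{ambient}
We take the powers of $I$ in the ambient ring $\cO_q$. This is the form of
condition~II on which the original proof rests. The condition enters that proof
through hypothesis~(2) of \cite[Theorem~3.1]{aluffi}, which says precisely that
$(u)\cap I^j=uI^j$ in $\cO_q$ for $j\gg0$.

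The wording of \cite{aluffi} could also be read in $\cO_q/(\phi)$. We make no
claim about that variant, which for general hypersurfaces does not imply
hypothesis~(2). For example, take $\phi=x_1x_2x_3$ with $x_3:=u^2-x_1-x_2$. For
$j\ge2$, $u$ is a non-zero-divisor modulo
$I^j+(\phi)=\bigcap_{i\ne l}(x_i,x_l^j)$. Yet the bound on
$\partial\phi/\partial u$ that the proof of Lemma~\ref{gradient} would derive from
hypothesis~(2) fails along $x_1=x_2=u^2/3$.
\qede
\end{remark}


\section{Specialization of the pencil}\label{speci}

\subsection{}\label{tools}
Graphs play no role in this section. Let $U_u\subseteq\Pbb^m$ be the complement
of the hypersurface $P+uQ=0$, where $P$ and $Q$ are nonzero forms of the same
degree. For $q\in\Pbb^m$, let $B_r$ be the open ball of radius $r$ about $q$ in
any affine chart. We take $u$ real, and use three standard facts.

\begin{itemize}
\item[(V)] {\em Verdier's specialization theorem\/}
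(\cite[Th\'eor\`eme~5.1]{verdier}; see also \cite[\S5]{PP}). The Euler
characteristic $\chi(B_r\cap U_u)$ has a constant value $\sigma(q)$ for
$0<u\ll r\ll1$. The function $\sigma$ is constructible, and
$\csm(\sigma)=\csm(\one_{U_u})$ in $A_*\Pbb^m$ for small $u>0$. (The equivalent
statement for the hypersurfaces themselves has $1-\sigma$ in place of $\sigma$.)

\item[(H)] {\em Hardt's triviality theorem\/} (\cite{hardt}). A continuous
semialgebraic map is a trivial fibration over each piece of some finite
semialgebraic partition of its target. Applied to $(z,u)\mapsto(|z-q|,u)$ on
$\{z\in U_u\}$, this gives the usual independence of the radius: for fixed small
$0<r<r'$, the inclusion $B_r\cap U_u\subseteq B_{r'}\cap U_u$ is a homotopy
equivalence for all sufficiently small $u\ge0$.

\item[(M)] {\em Milnor's fibration theorem\/} (\cite{milnor}). If a polynomial
$p$ vanishes at $q$, then for small $r$ the set $B_r\cap\{p\ne0\}$ fibers over a
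circle, and its Euler characteristic is $0$. Thus
$\chi(B_r\cap\{p\ne0\})=\one_{\{p\ne0\}}(q)$ for every polynomial $p$ and small
$r$.
\end{itemize}

\subsection{}
We apply this to $U_u=\{yF+uG\ne0\}$, where $F(x)$ and $G(x)$ are any nonzero
forms of degrees $d-1$ and $d$.

\begin{prop}\label{sigma}
If $(F,G)$ satisfies $(*)$, then
\[
\sigma=\one_{\{yF\ne0\}}+\one_{\{y=F=0,\ G\ne0\}}\quad.
\]
\end{prop}

\begin{proof}
{\em Points with $y\ne0$.\/} In the chart $y=1$ we have $U_s=\{\Phi_s\ne0\}$. On
the open set $\Omega=\{(x,s)\in\Cbb^m\times\Rbb:\Phi_s(x)\ne0\}$, consider the
smooth differential equation
\[
\frac{dx_i}{ds}=-\,\frac{G\ \overline{\partial_i\Phi_s}}{N_s^2}\quad,\quad
i=1,\dots,m\quad.
\]
Along a solution,
\[
\frac{d}{ds}\,\Phi_s(x(s))=G+\sum_i\partial_i\Phi_s\,\frac{dx_i}{ds}
=\frac{G\,|\Phi_s|^2}{N_s^2}\quad.
\]
Fix a small $r<1$, let $K$ be given by $(*)$ for $B_{4r}$, and let $0<u<r/K$. On
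$B_{4r}\times[0,u]$, solutions satisfy
\[
|dx/ds|\le K\quad\text{and}\quad|d\Phi_s/ds|\le K\,|\Phi_s|\quad.
\]
So a solution starting in $B_{3r}$ at time $0$ or $u$ moves by at most $Ku<r$
during $[0,u]$, while $|\Phi_s|$ changes by a factor of at most $\exp(Ku)$. It
stays in a compact subset of $\Omega$, and hence exists on all of $[0,u]$. Flowing
forward, backward, and forward again gives continuous maps
\[
B_r\cap U_0\longrightarrow B_{2r}\cap U_u\longrightarrow
B_{3r}\cap U_0\longrightarrow B_{4r}\cap U_u\quad.
\]
Two consecutive maps compose to an inclusion, which for small $u$ is a homotopy
equivalence by~(H). The middle map is therefore both surjective and injective in
homology. By~(M),
\[
\sigma(q)=\chi(B_{3r}\cap U_0)=\one_{\{F\ne0\}}(q)\quad.
\]

{\em Points with $y=0$.\/} Here $(*)$ is not needed. Work in a chart $x_i=1$, and
write $q=(x^0,0)$. Fix a small $r$ and let $B=\{|x-x^0|<r\}$. Consider
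\[
W=\{(x,z)\in B\times\Cbb: zF+G\ne0\}\quad,\quad
\rho(x,z)=\frac{|z|^2}{r^2-|x-x^0|^2}\quad.
\]
The substitution $y=uz$ identifies $B_r\cap U_u$ with $W\cap\{\rho<u^{-2}\}$.
By~(H), $\rho:W\to\Rbb$ is trivial near $+\infty$, so this set is homotopy
equivalent to $W$ for small $u$. Thus $\sigma(q)=\chi(W)$.

For semialgebraic open subsets of $\Cbb^N$, Poincar\'e duality identifies $\chi$
with the compactly supported Euler characteristic $\chi_c$, which is additive and
multiplicative. The part of $W$ where $F\ne0$ is isomorphic to
$(B\cap\{F\ne0\})\times\Cbb^*$, and contributes $0$. The rest is
$(B\cap\{F=0,\ G\ne0\})\times\Cbb$. Hence, by~(M),
\[
\sigma(q)=\chi(B\cap\{G\ne0\})-\chi(B\cap\{FG\ne0\})
=\one_{\{F=0,\ G\ne0\}}(x^0)\quad.\qedhere
\]
\end{proof}


\section{Deletion-contraction}\label{dc}

\subsection{}
Let $S$ be a closed subset of the hyperplane $y=0$, with
$\csm(\one_S)=\sum a_i[\Pbb^i]$. The cone over $S$ with vertex $x=0$ has CSM class
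$[\Pbb^0]+\sum a_i([\Pbb^i]+[\Pbb^{i+1}])$, by \cite[Proposition~5.2]{banana}.
Removing the vertex and the base gives
\begin{equation}\label{cone}
\gamma\{(x:y):[x]\in S,\ y\ne0\}=t\,\gamma(S)\quad.
\end{equation}
By additivity, this holds for every constructible $S$.

\begin{theorem}\label{dcthm}
Formula \eqref{delcon} holds for every regular edge satisfying $(*)$.
\end{theorem}

\begin{proof}
For $u\ne0$, rescaling $y$ carries $U_u$ to $U_1=\Pbb^{n-1}\sm X_\Gamma$. So (V)
and Proposition~\ref{sigma} give
\[
C_\Gamma(t)=\gamma\{yF\ne0\}+\gamma\{y=F=0,\ G\ne0\}\quad.
\]
The first term is $t\,C_{\Gamma\sm e}(t)$, by \eqref{cone}. The second is
$\gamma(X_{\Gamma\sm e}\sm Z)=C_Z(t)-C_{\Gamma\sm e}(t)$.
\end{proof}

\subsection{}
We add two comments on the comparison with \cite{aluffi}.

\begin{example}
For three parallel edges, $F=x_1+x_2$ and $G=x_1x_2$, so $Z\subseteq\Pbb^1$ is
empty. Our definition gives $C_Z(t)=t^2+2t$, and
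\[
C_\Gamma(t)=(t^2+2t)+(t-1)(t^2+t)=t^3+t^2+t\quad,
\]
as it should be for the complement of a smooth conic. The separate convention for
empty sets in \cite[\S4.5]{aluffi} would add $1$ to $C_Z(t)$, and should not be
applied here. For $n\ge4$, $Z$ is never empty.
\qede
\end{example}

\begin{remark}
Condition~I$'$ of \cite[\S6]{aluffi} is the set-theoretic form of condition~I.
Condition~II$'$ says that our $\sigma$ vanishes on $\{F=G=0\}$. Thus
Lemma~\ref{gradient} and Proposition~\ref{sigma} show that I and~II imply I$'$
and~II$'$. This is one direction of the equivalence asked about at the end of that
paper.
\qede
\end{remark}


\section{Multiple edges}\label{mult}

\subsection{}
As in \cite[\S5]{aluffi}, one doubles an edge by applying \eqref{delcon} twice and
eliminating $C_Z(t)$.

\begin{theorem}\label{doublethm}
Formula \eqref{double} holds for every regular edge satisfying $(*)$.
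\end{theorem}

\begin{proof}
The edge $e'$ of $\Gamma_{2e}$ is regular, and satisfies $(*)$ by
Lemma~\ref{parallel}. Theorem~\ref{dcthm} gives
\[
C_{\Gamma_{2e}}(t)=C_{Z'}(t)+(t-1)\,C_\Gamma(t)\quad,
\]
where $Z'=\{yF+G=yG=0\}\subseteq\Pbb^{n-1}$. The complement of $Z'$ is the
disjoint union of $\{y=0,\ G\ne0\}$ and $\{y\ne0,\ (F,G)\ne(0,0)\}$. By
\eqref{cone},
\[
C_{Z'}(t)=C_{\Gamma/e}(t)+t\,C_Z(t)\quad.
\]
Substituting $C_Z(t)=C_\Gamma(t)-(t-1)\,C_{\Gamma\sm e}(t)$, from
Theorem~\ref{dcthm} for $e$, we obtain \eqref{double}.
\end{proof}

Lemma~\ref{gradient} and Theorems~\ref{dcthm} and~\ref{doublethm} together prove
Theorem~\ref{main}.

\subsection{}
The recursion of \cite[Lemma~5.3]{aluffi} follows as it does there. Let $e$ be any
regular edge and let $\ell\ge1$. By Lemma~\ref{parallel},
Theorem~\ref{doublethm} applies to $\Gamma_{(\ell+1)e}$. The contraction is
$\Gamma/e$ with $\ell$ loops attached, and each loop contributes a factor $t$ by
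\eqref{cone}. So
\[
C_{\Gamma_{(\ell+2)e}}=(2t-1)\,C_{\Gamma_{(\ell+1)e}}
-t(t-1)\,C_{\Gamma_{\ell e}}+t^\ell\,C_{\Gamma/e}\quad.
\]
Subtracting $t$ times this equation from the one for $\ell+1$ gives
\[
C_{\Gamma_{(\ell+3)e}}=(3t-1)\,C_{\Gamma_{(\ell+2)e}}
-(3t^2-2t)\,C_{\Gamma_{(\ell+1)e}}+(t^3-t^2)\,C_{\Gamma_{\ell e}}\quad.
\]


\begin{thebibliography}{KMY16}

\bibitem[Alu99]{hyper}
P.~Aluffi, {\em Chern classes for singular hypersurfaces}, Trans. Amer. Math. Soc.
351 (1999), 3989--4026.

\bibitem[Alu12]{aluffi}
P.~Aluffi, {\em Chern classes of graph hypersurfaces and deletion-contraction
relations}, Mosc. Math. J. 12 (2012), 671--700. Numbering as in arXiv:1106.1447.

\bibitem[AF14]{AF}
P.~Aluffi and E.~Faber, {\em Chern classes of splayed intersections},
arXiv:1406.1182.

\bibitem[AM09]{banana}
P.~Aluffi and M.~Marcolli, {\em Feynman motives of banana graphs}, Commun. Number
Theory Phys. 3 (2009), 1--57.

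\bibitem[AM11]{feynman}
P.~Aluffi and M.~Marcolli, {\em Algebro-geometric Feynman rules}, Int. J. Geom.
Methods Mod. Phys. 8 (2011), 203--237.

\bibitem[Har80]{hardt}
R.~Hardt, {\em Semi-algebraic local-triviality in semi-algebraic mappings}, Amer.
J. Math. 102 (1980), 291--302.

\bibitem[Ken90]{kennedy}
G.~Kennedy, {\em MacPherson's Chern classes of singular algebraic varieties},
Comm. Algebra 18 (1990), 2821--2839.

\bibitem[KMY16]{KMY}
A.~Kulkarni, G.~Maxedon, and K.~Yeats, {\em Some results on an algebro-geometric
condition on graphs}, arXiv:1602.00356.

\bibitem[Kuo69]{kuo}
T.-C.~Kuo, {\em On $C^0$-sufficiency of jets of potential functions}, Topology 8
(1969), 167--171.

\bibitem[Mac74]{macpherson}
R.~MacPherson, {\em Chern classes for singular algebraic varieties}, Ann. of Math.
(2) 100 (1974), 423--432.

\bibitem[Mil68]{milnor}
J.~Milnor, {\em Singular points of complex hypersurfaces}, Ann. of Math. Studies
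61, Princeton University Press, 1968.

\bibitem[Par99]{parusinski}
A.~Parusi\'nski, {\em Topological triviality of $\mu$-constant deformations of
type $f(x)+tg(x)$}, Bull. London Math. Soc. 31 (1999), 686--692.

\bibitem[PP01]{PP}
A.~Parusi\'nski and P.~Pragacz, {\em Characteristic classes of hypersurfaces and
characteristic cycles}, J. Algebraic Geom. 10 (2001), 63--79.

\bibitem[Sch15]{schuermann}
J.~Sch\"urmann, {\em Chern classes and transversality for singular spaces},
arXiv:1510.01986.

\bibitem[Tei73]{teissier}
B.~Teissier, {\em Cycles \'evanescents, sections planes et conditions de Whitney},
Ast\'erisque 7--8 (1973), 285--362.

\bibitem[Ver81]{verdier}
J.-L.~Verdier, {\em Sp\'ecialisation des classes de Chern}, Ast\'erisque 82--83
(1981), 149--159.

\end{thebibliography}

\end{document}
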